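# A short proof of homomorphism distinguishing closedness under restricted reusability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schindling showed that classes of bounded pathwidth, and of bounded-depth treewidth, with non-reusable resources are homomorphism distinguishing closed. His main technical result is an equivalence of CFI graphs. We give a short proof whose only outside ingredients are linear algebra over $\mathbb F_2$ and, for the tree classes, Menger's theorem. Earlier proofs rest on monotonicity theorems for graph searching. We replace these by a direct induction, which takes two paragraphs for the path classes and also reproves the monotonicity theorem of Adler and Fluck.

## 1. Introduction

Graphs are finite and simple. For a vertex set $C$, let $N(C)$ be the set of vertices outside $C$ with a neighbour in $C$, and let $N[C]=C\cup N(C)$. The *components* of $C$ are the vertex sets of the components of the subgraph it induces. We write $C+v$ and $C-v$ for adding and removing a vertex.

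Write $A\equiv_{\mathcal F}B$ if $\hom(F,A)=\hom(F,B)$ for all $F\in\mathcal F$. The class $\mathcal F$ is *homomorphism distinguishing closed* [11] if for every $G\notin\mathcal F$ there are graphs $A\equiv_{\mathcal F}B$ with $\hom(G,A)\ne\hom(G,B)$.

**The classes.** We write $(k,j)$ for the parameters $(k_1,k_2)$ of [12].

A graph $G$ is in $\mathcal P^{(k,j)}$ if, for some set $S$ of at most $j$ vertices, $G-S$ has a path decomposition with bags of size at most $k$. The closure of this class under disjoint unions is $\dot\cup\mathcal P^{(k,j)}$.

A graph is in $\mathcal T^{(k,j)}_q$ if $k$ *reusable* and $j$ *permanent* cops win the following game on it within $q$ rounds [10, 12]. The robber first chooses a vertex. In each round the cops name a reusable cop or an unused permanent cop, together with a destination, which may be off the graph. That cop is lifted, the robber runs along a path avoiding the other cops, and the cop lands. The cops win if it lands on the robber.

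**CFI graphs** [5, 11]. Let $G$ be connected and $U\subseteq V(G)$. The vertices of $X_U(G)$ are the pairs $(v,S)$, where $S$ is a set of edges at $v$ and $|S|$ is odd exactly when $v\in U$. Vertices $(u,S)$ and $(v,T)$ are adjacent if $uv\in E(G)$ and $uv\notin S\mathbin\triangle T$. Fix $r\in V(G)$, and put $X(G)=X_\emptyset(G)$ and $\widetilde X(G)=X_{\{r\}}(G)$.

**Theorem** (Schindling [12, results 4.11–4.15]). *Let $k+j\ge1$ and $q\ge1$.*

*(a) Let $\mathcal F$ be $\mathcal P^{(k,j)}$ or $\mathcal T^{(k,j)}_q$, and let $G$ be connected. Then $X(G)\equiv_{\mathcal F}\widetilde X(G)$ if and only if $G\notin\mathcal F$.*

*(b) The classes $\dot\cup\mathcal P^{(k,j)}$ (in particular $\mathcal P^{(k,0)}$) and $\mathcal T^{(k,j)}_q$ are homomorphism distinguishing closed.*

*(c) If $G\notin\mathcal P^{(k,j)}$ is connected, then Duplicator wins the all-in-one bijective $(k,j)$-pebble game on $X(G)$ and $\widetilde X(G)$, and these graphs are ${\land}\mathsf C^{(k,j)}$-equivalent.*

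Part (c) is what [12] calls its main technical result. Its terms are defined in Section 3.

**Scope.** We define $\mathcal T^{(k,j)}_q$ by the game, as the introduction of [12] does. That paper also defines it by tree decompositions with one exception set per leaf, and asserts that the two definitions agree. They agree for $j=0$, but Section 5 shows that they differ in general. For $j\ge1$ we make no claim about that second class, and the proof in [12] does not cover it either.

### Previous proofs

For the path classes, Schindling passes through a search game and its monotonicity [7, 8], construction caterpillars, a Lovász-type theorem for the logic, and an explicit strategy for Duplicator. The case $j=0$ was obtained independently by Seppelt [13].

The simplest earlier route we know to the path cases of (a) and (b) is due to Neuen and Seppelt [9]. They avoid logic by using Roberson's oddomorphisms [11]. Their pathwidth argument rests on the characterisation of pathwidth by searches, and a separate result on deletion distance handles $j>0$.

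For the tree classes with $j=0$, the known proof rests on the monotonicity theorem of Adler and Fluck [1, 2]. They turn a strategy into a pre-tree-decomposition, repair it in breadth-first order, and control the depth by a vertex exchange argument. Schindling uses their theorem as a black box for $j>0$.

### What is new

The new ingredient is the induction in Lemmas 2 and 5. Suppose that no winnable region covering the robber's territory has a smaller boundary. We show that the first move of a shortest winning strategy preserves this property. A monotone strategy can therefore be read off greedily, with no repair of earlier moves.

No monotonicity, duality or Lovász-type theorem is assumed. Sections 2 and 3 prove all the path statements, and Section 4 treats the tree classes. Section 2 is not new in substance: the linear system is Roberson's [11], and parity sets like $L^*$ below are used by Neuen and Seppelt [9].

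## 2. Parity

**Lemma 1.** *Let $G$ be connected. Then $\hom(F,\widetilde X(G))\le\hom(F,X(G))$ for every $F$, with strict inequality for $F=G$. If the inequality is strict for $F$, there are a map $\varphi\colon V(F)\to V(G)$ and sets $L^*\subseteq V(G)$, for $L\subseteq V(F)$, such that:*

1. *$\emptyset^*=\emptyset$ and $V(F)^*=V(G)$;*
2. *$N(L^*)\subseteq\varphi(N(L))$;*
3. *$L^*-\varphi(a)\subseteq(L-a)^*$ for every $a\in V(F)$;*
4. *every component of $L^*$ lies in $K^*$ for some component $K$ of $L$.*

*Proof.* A homomorphism $F\to X_U(G)$ consists of a homomorphism $\varphi\colon F\to G$ and a solution over $\mathbb F_2$ of
$$\sum_{e\ni\varphi(a)}s_{a,e}=[\varphi(a)\in U]\quad(a\in V(F)),\qquad s_{a,\varphi(ab)}+s_{b,\varphi(ab)}=0\quad(ab\in E(F)).$$
For $U=\emptyset$ the system is homogeneous. So for $U=\{r\}$ it has either the same number of solutions or none. It has none when $\varphi$ is the identity of $G$, since all the equations then sum to $0=1$. This proves the first assertion.

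If the inequality is strict for $F$, then for some $\varphi$ a subset of the equations sums to $0=1$. Let $O\subseteq V(F)$ and $D\subseteq E(F)$ index these equations. Then $|O\cap\varphi^{-1}(r)|$ is odd. Since $s_{a,e}$ cancels, the number of edges of $D$ at $a$ that map to $e$ is odd exactly when $a\in O$. Put
$$L^*=\{v\in V(G)\setminus\varphi(N(L)):\ |O\cap L\cap\varphi^{-1}(v)|\text{ is odd}\}.$$

Let $uv\in E(G)$ with $u,v\notin\varphi(N(L))$. An edge mapping to $uv$ has both ends in $L$ or neither. Counting the edges of $D$ inside $L$ that map to $uv$ gives
$$|O\cap L\cap\varphi^{-1}(u)|\equiv|O\cap L\cap\varphi^{-1}(v)|\pmod 2.$$
This proves (2). Property (1) follows because $r\in V(F)^*$ and $G$ is connected. Property (3) holds because $N(L-a)\subseteq N(L)+a$.

For (4), let $v\in L^*$. Parities add over the components $K$ of $L$, and $N(K)\subseteq N(L)$, so $v\in K^*$ for some $K$. By (2), $L^*$ avoids $N(K^*)$. Hence the component of $L^*$ containing $v$ lies in $K^*$. ∎

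To prove (a), it remains to show:

$(\dagger)$ *If $F\in\mathcal F$ and (1)–(4) hold, then $G\in\mathcal F$.*

**Proof of (b) from (a).** This step is standard [2, 11]. A graph belongs to one of the classes in (b) exactly when all its components do. So a graph $G$ outside the class has a component $G_0$ outside it. Put $A=X(G_0)\sqcup G$ and $B=\widetilde X(G_0)\sqcup G$. For connected $F$,
$$\hom(F,A)-\hom(F,B)=\hom(F,X(G_0))-\hom(F,\widetilde X(G_0))\ge0.$$
The difference is zero for $F$ in the class and positive for $F=G_0$. Every component of $G$ maps to $B$, and $\hom(F,\cdot)$ is multiplicative over the components of $F$. Thus $A$ and $B$ are equivalent over the class, while $\hom(G,A)>\hom(G,B)$. ∎

## 3. The path classes

Call an ordering of a vertex set *narrow* if every nonempty final segment $L$ has $|N(L)|<k$. A graph has a path decomposition with bags of size at most $k$ exactly when its vertex set has a narrow ordering [6]. To see this, write $L_i=\{v_i,\dots,v_n\}$. For any ordering, the sets $N(L_i)+v_i$ form a path decomposition. Conversely, if the vertices are ordered by their first bag in a given path decomposition, then $N(L_i)+v_i$ lies in the first bag containing $v_i$.

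The empty set is *$q$-sweepable* for all $q\ge0$. For $q\ge1$, a set $C$ is *$q$-sweepable* if there are a set $R\supseteq C$ and a vertex $v$ such that $|N(R)|<k$ and $R-v$ is $(q-1)$-sweepable. This property passes to subsets and is preserved when $q$ increases.

**Lemma 2.** *If $C$ is $q$-sweepable and every $q$-sweepable $S\supseteq C$ has $|N(S)|\ge|N(C)|$, then $C$ has a narrow ordering.*

*Proof.* We use induction on $q$. We may assume that $C$ is nonempty and not $(q-1)$-sweepable. Take $R$ and $v$ as in the definition. Since $R$ is $q$-sweepable, $|N(C)|\le|N(R)|<k$. Since $C-v$ is $(q-1)$-sweepable, $v\in C$. It suffices to show that $C-v$ satisfies the hypothesis for $q-1$, because we can then put $v$ in front of a narrow ordering of $C-v$.

Suppose that $S\supseteq C-v$ is $(q-1)$-sweepable and $|N(S)|<|N(C-v)|$. Then $v\notin S$, as $C$ is not $(q-1)$-sweepable. Hence
$$|N(S+v)|-|N(S)|=|N[v]\setminus N[S]|-1\le|N[v]\setminus N[C-v]|-1=|N(C)|-|N(C-v)|.$$
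So $|N(S+v)|<|N(C)|<k$. Thus $S+v$ is a $q$-sweepable superset of $C$ with fewer neighbours, a contradiction. ∎

**Proof of $(\dagger)$ for $\mathcal P^{(k,j)}$.** Choose $S$ with $|S|\le j$ and a narrow ordering $a_1,\dots,a_n$ of the graph $F-S$. Work in $G'=G-\varphi(S)$, and put
$$R_i=\{a_i,\dots,a_n\}^*\setminus\varphi(S).$$
By (1) and (3), we have $R_1=V(G')$, $R_{n+1}=\emptyset$ and $R_i-\varphi(a_i)\subseteq R_{i+1}$. By (2), each of $R_1,\dots,R_n$ has fewer than $k$ neighbours in $G'$. So $V(G')$ is $n$-sweepable. It has no neighbours, so Lemma 2 gives it a narrow ordering. As $|\varphi(S)|\le j$, we get $G\in\mathcal P^{(k,j)}$. ∎

This proves (a) and (b) for the path classes.

### The pebble game and the logic

A *pebble word* is a word $z_1\dots z_n$ over $\{x_1,\dots,x_k,y_1,\dots,y_j\}$ in which each $y_i$ occurs at most once. Position $i$ is *live* at time $t\ge i$ if $z_i$ does not occur among $z_{i+1},\dots,z_t$. Let $H$ be the graph on $\{1,\dots,n\}$ joining distinct positions that are live at a common time. The *type* of a tuple $(u_1,\dots,u_n)$ of vertices records, for each edge $ii'$ of $H$, whether $u_i$ and $u_{i'}$ are equal and whether they are adjacent.

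Duplicator wins the all-in-one bijective $(k,j)$-pebble game on $A$ and $B$ if for every pebble word there is a type-preserving bijection $V(A)^n\to V(B)^n$.

We take the sentences of ${\land}\mathsf C^{(k,j)}$ in the normal form used in [12] (see Section 5). They are disjunctions of statements "exactly $m$ tuples $\bar w$ satisfy $\chi$". Here $\chi$ is built from literals in the pebble variables by conjunctions and by quantifiers $\exists z\,(z=w\land\cdots)$, each with its own $w$. Each conjunction has at most one conjunct containing a quantifier, and no $y_i$ is requantified. The quantifiers of $\chi$ are thus nested in a chain and spell a pebble word, and the truth of $\chi$ depends only on the type of the tuple. So a win for Duplicator implies ${\land}\mathsf C^{(k,j)}$-equivalence.

**Proof of (c).** By (a), it suffices to show that the homomorphism counts from $\mathcal P^{(k,j)}$ into a graph $A$ determine its number of tuples of each type.

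The sets of live positions form a path decomposition of $H$. After the at most $j$ positions carrying a letter $y_i$ are removed, its bags have size at most $k$. So $H\in\mathcal P^{(k,j)}$. This class is closed under deleting and contracting edges.

Let $E_1,E_2\subseteq E(H)$. Form $F$ from $H$ by contracting $E_1$ and keeping only the edges of $E_2$. The number of tuples that are equal along $E_1$ and adjacent along $E_2$ is $0$ if a loop arises. Otherwise it is $\hom(F,A)$, with $F\in\mathcal P^{(k,j)}$. These numbers determine the number of tuples of each type by inclusion–exclusion. ∎

## 4. The tree classes

Keep $k$ fixed, and let $j,q\ge0$ vary. A set $C$ is *$(j,q)$-clearable in $G$* if it is empty, or if $q\ge1$ and each component $K$ of $C$ satisfies one of the following rules.

- **(R)** There are $R\supseteq K$ and $v$ such that $|N(R)|<k$ and $R-v$ is $(j,q-1)$-clearable in $G$.
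- **(P)** We have $j\ge1$, and for some $y$ the set $K-y$ is $(j-1,q-1)$-clearable in $G-y$.

*Strictly $(j,q)$-clearable* is defined by the same recursion, always requiring $v\in R=K$ in (R) and $y\in N[K]$ in (P). The following facts are immediate by induction on $q$.

- Both notions are preserved when $j$ or $q$ increases.
- Subsets of clearable sets are clearable. Hence the non-strict rules may also be applied to disconnected sets $K$.
- *Locality:* whether $C$ is strictly $(j,q)$-clearable depends only on the subgraph induced by $N[C]$.

**Lemma 3.** *If $G\in\mathcal T^{(k,j)}_q$, then $V(G)$ is $(j,q)$-clearable. If $V(G)$ is strictly $(j,q)$-clearable, then $G\in\mathcal T^{(k,j)}_q$.*

*Proof.* Consider a position where the placed permanent cops occupy $Y$, another $j$ are unused, and the robber is in a component $K$ of the unoccupied vertices. We use induction on $q$.

Suppose the cops can win in $q$ rounds. Then $K$ is $(j,q)$-clearable in $G-Y$. Indeed, a winning move of a reusable cop gives (R), where $R$ is the set the robber can reach once that cop is lifted and $v$ is the destination. If the destination is not in $G-Y$, any $v$ will do. Sending a permanent cop to a vertex $y\notin Y$ gives (P). Any other move leaves $K$ and $Y$ unchanged.

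Suppose instead that $K$ is strictly $(j,q)$-clearable in $G-Y$. In case (R), fewer than $k$ reusable cops are needed to hold $N(K)\setminus Y$, so a spare one goes to $v$. In case (P), a permanent cop goes to $y$. The robber is caught or is confined to a component of $K-v$ or $K-y$, and induction applies. ∎

We must therefore pass from clearable to strictly clearable. The next lemma is needed only for $j>0$. It is the familiar device of moving a separator along disjoint paths, as in [3].

**Lemma 4.** *Let $R$ be strictly $(j,q)$-clearable in $G$, and let $C\subseteq R$. Let $W$ be the set of first vertices of a family of disjoint paths in $G-C$ that end outside $R$. Then $C$ is strictly $(j,q)$-clearable in $H=G[C\cup W]$.*

*Proof.* We use induction on $q$, the case $C=\emptyset$ being trivial. By locality we may assume that $C$ is connected and $W\subseteq N(C)$. Replace $R$ by its component containing $C$. Every path meets $N(R)$, so $|W|\le|N(R)|$.

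Suppose $R$ satisfies (R) with the vertex $v$. Then $|W|<k$. If $v\notin C$, apply induction to $C\subseteq R-v$. If $v\in C$, add the one-vertex path $v$, apply induction to $C-v\subseteq R-v$, and use (R) in $H$.

Suppose $R$ satisfies (P) with the vertex $y$. Discard the path through $y$, if there is one, and apply induction to $C-y\subseteq R-y$ in $G-y$. This shows that $C-y$ is strictly $(j-1,q-1)$-clearable

- in $H-w$, if a path starting at $w$ was discarded;
- in $H-y$, if $y\in C$;
- in $H$, otherwise.

In the first two cases use (P) with $w$ or $y$. In the third we are already done. ∎

A *$(j,q)$-cover* of $C$ is a pair $(U,Z)$ of vertex sets such that $U$ is $(j,q)$-clearable and
$$N[C\cup U]\subseteq U\cup Z.$$
Its *size* is $|Z|$. Covers play the role of the supersets in Lemma 2, except that $Z$ may meet $C$.

**Lemma 5.** *Let $C$ be $(j,q)$-clearable in $G$, and let $d\ge0$. If every $(j,q)$-cover of $C$ has size at least $|N(C)|-d$, then $C$ is strictly $(j+d,q+d)$-clearable.*

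*Proof.* We use induction on $q$, for all $G$, $j$ and $d$ at once. The case $C=\emptyset$ is trivial.

First, the hypothesis passes to each component $K$ of $C$. Given a cover $(U,Z)$ of $K$, put
$$Z'=Z\cup(N(C)\setminus N(K)),\qquad U'=(U\cup C)\setminus Z'.$$
Since $N(U)\subseteq Z'$, each component of $U'$ lies in $U$ or in $C$. So $(U',Z')$ is a cover of $C$. As $N(K)\subseteq N(C)$, this gives $|Z|\ge|N(K)|-d$.

We may thus assume that $C$ is connected. We may also assume that $C$ is not $(j,q-1)$-clearable, since otherwise induction applies.

*Case 1: $C$ satisfies (R) with $R$ and $v$, and $|N(C)|<k$.*

The set $C-v$ is $(j,q-1)$-clearable, so $v\in C$. By induction and (R), it suffices to show that every $(j,q-1)$-cover $(U,Z)$ of $C-v$ has size at least $|N(C-v)|-d$.

Suppose one is smaller. Add to $Z$ the $|N(C)|+1-|N(C-v)|$ vertices of $N[C]\setminus N[C-v]$. This gives a $(j,q-1)$-cover $(U,Z')$ of $C$ with $|Z'|\le|N(C)|-d$.

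Since $C$ is not $(j,q-1)$-clearable, there is a vertex $z\in C\setminus U$, and it lies in $Z'$. Now $N(U+z)\subseteq Z'-z$ has fewer than $k$ vertices, so $U+z$ is $(j,q)$-clearable by (R). Thus $(U+z,Z'-z)$ is a $(j,q)$-cover of $C$ of size less than $|N(C)|-d$, a contradiction.

*Case 2: $C$ satisfies (P) with $y$.*

Write $N'$ for neighbourhoods in $G-y$. Let $(U,Z)$ be any $(j-1,q-1)$-cover of $C-y$ in $G-y$. By (P), both $U$ and $U+y$ are $(j,q)$-clearable in $G$. So $C$ has the $(j,q)$-cover
$$\bigl(U+y,\ Z\cup(N(C)\setminus N'(C-y))\bigr)\ \text{ if }y\in C,\qquad(U,\ Z+y)\ \text{ if }y\notin C.$$

If $y\in N[C]$, it follows that $|Z|\ge|N'(C-y)|-d$. By induction, $C-y$ is strictly $(j-1+d,q-1+d)$-clearable in $G-y$. Now use (P).

If $y\notin N[C]$, it follows that $|Z|\ge|N'(C)|-(d+1)$. By induction with $d+1$, the set $C$ is strictly $(j+d,q+d)$-clearable in $G-y$. By locality the same holds in $G$.

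*Case 3: $C$ satisfies (R) with $R$ and $v$, and $|N(C)|\ge k$.*

Apply Menger's theorem in $G-C$. For some $m$, it gives $m$ disjoint paths from $N(C)$ to $V(G)\setminus R$, and a set $Z$ of $m$ vertices meeting all paths between these sets. Let $S$ be the component of $G-Z$ containing $C$. Then $S\subseteq R$ and $N(S)\subseteq Z$. Each of the $m$ paths meets both $N(S)$ and $N(R)$, so $|N(S)|=m<k$.

Put $e=|N(C)|-m$. Since $(S,N(S))$ is a cover of $C$, we have $e\le d$. Every cover of $S$ is a cover of $C$, so it has size at least $|N(S)|-(d-e)$. Moreover $S$ is connected, satisfies (R) with $R$ and $v$, and is not $(j,q-1)$-clearable. By Case 1, $S$ is strictly $(j+d-e,q+d-e)$-clearable.

Let $W\subseteq N(C)$ be the set of first vertices of the $m$ paths. By Lemma 4 and locality, $C$ is strictly $(j+d-e,q+d-e)$-clearable in $G-(N(C)\setminus W)$. Apply (P) once for each of the $e$ vertices of $N(C)\setminus W$. ∎

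For $C=V(G)$ and $d=0$, the condition on covers holds trivially. Together with Lemma 3 this gives the following.

**Corollary 6.** *These are equivalent: $G\in\mathcal T^{(k,j)}_q$; the set $V(G)$ is $(j,q)$-clearable; the set $V(G)$ is strictly $(j,q)$-clearable.*

In particular the game is monotone. When $j=d=0$, Case 2 cannot occur. Neither can Case 3, because $(R,N(R))$ is a cover. So the reduction to components and Case 1 alone prove the theorem of Adler and Fluck.

**Proof of $(\dagger)$ for $\mathcal T^{(k,j)}_q$.** We show by induction on $q$:

> If $L$ is strictly $(j,q)$-clearable in $F-Y$, then $R=L^*\setminus\varphi(Y)$ is $(j,q)$-clearable in $G-\varphi(Y)$.

By (1) and (4), we may assume that $L$ is nonempty and connected. Let $a$ be the vertex used in the rule for $L$. Put $Y'=Y$ if that rule is (R), and $Y'=Y+a$ if it is (P). By (3),
$$R-\varphi(a)\subseteq(L-a)^*\setminus\varphi(Y').$$
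By induction, the right side is clearable in $G-\varphi(Y')$, with parameters $(j,q-1)$ or $(j-1,q-1)$ respectively. If $\varphi(a)\in\varphi(Y)$, this already proves the claim. Otherwise $R$ satisfies the same rule with the vertex $\varphi(a)$. For rule (R) this uses (2), which shows that $R$ has fewer than $k$ neighbours in $G-\varphi(Y)$.

Now let $F\in\mathcal T^{(k,j)}_q$. By Corollary 6, the claim applies to $L=V(F)$ and $Y=\emptyset$. By (1), $V(G)$ is $(j,q)$-clearable, so $G\in\mathcal T^{(k,j)}_q$ by Corollary 6. ∎

This completes the proof of the theorem.

## 5. Two remarks on the definitions in [12]

**Exception sets.** Definition 3.1 of [12] asks for a rooted tree decomposition such that, on each root-to-leaf branch, the bags contain at most $q$ vertices in total, and each bag has at most $k$ vertices outside a set of at most $j$ exceptions chosen for that branch. Theorem 3.10 there asserts that this describes the cop-win class. Here is a counterexample with $(k,j,q)=(2,1,5)$.

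Take a triangle $a_0a_1a_2$. For each $i$ modulo 3, add a vertex $b_i$ adjacent to $a_i,a_{i+1}$ and a vertex $c_i$ adjacent to $a_i,b_i$. Use the root bag $\{a_0,a_1,a_2\}$ and three branches, the $i$-th with bags $\{a_i,a_{i+1},b_i\}$ and $\{a_i,b_i,c_i\}$ and with exception $a_i$. This decomposition meets the definition.

Yet the robber escapes for ever. Two reusable cops cannot catch him on a triangle that avoids the permanent cop. So he stays on the central triangle until the permanent cop is sent there, at which moment he is at some $a_i$.

- If its destination is not $a_i$, he continues on the triangle $a_ib_ic_i$.
- If its destination is $a_i$ and another $a_l$ is free, he moves there and continues on $a_lb_lc_l$.
- Otherwise both reusable cops are on the central triangle. He moves to $b_{i-1}$ and continues on $a_{i-1}b_{i-1}c_{i-1}$.

By Lemma 1, this graph distinguishes its own CFI graphs. So Lemma 4.14 of [12], on which the closedness proof there rests, fails for the class given by exception sets. It holds for the game class, by part (a).

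**The logic.** Disjunctions must stay outside the counting quantifier, as they do in the normal form of [12, Proposition 4.2]. Otherwise one could count the tuples satisfying
$$\bigvee_{ab\in E(G)}\exists x_1\bigl(x_1=w_a\land\exists x_2\,(x_2=w_b\land\neg E(x_1,x_2))\bigr).$$
These tuples are the maps from $G$ that are not homomorphisms, so two pebble variables would distinguish every CFI pair.
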